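\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PoF}{\mathrm{PoF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Fairness at No Price under Every Matroid:\\ A Semi-Random Transference Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of $m$ indivisible items among a fixed number $k$ of recipients, each of whom must receive an independent set of a common matroid. Two open problems ask whether fairness is possible without leaving items out. One concerns envy-freeness up to one good (EF1), the other the balanced representation of several groups. We answer both in a semi-random model, where the matroid and the attributes of the items are adversarial and only the bijection between items and matroid elements is random. Our main result is a \emph{transference theorem}: any property that holds for at least an $\exp(-\sqrt m/\log^2 m)$ fraction of the unconstrained balanced partitions holds, with high probability, for some partition into independent sets. This is true for every matroid that has such a partition, and the exponent $\sqrt m$ is optimal. It follows that, for every matroid and all additive valuations, the price of EF1 in allocation size is exactly $1$ with high probability in large markets. It also follows that up to $m^{1/2-o(1)}$ groups can all be divided perfectly evenly. The worst-case versions of the two problems remain open.
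\end{abstract}

\section{Introduction}

A hospital distributes shifts among nursing teams, a resettlement agency divides families among successive cohorts, and a network operator splits links among several providers. In each case a planner wants to allocate as much as possible, to respect a combinatorial constraint on every bundle, and to be fair. Matroids describe many such constraints, including matchability, nested capacities and acyclicity. The tension between the three goals is measured by the \emph{Price of Fairness} \cite{BFT,CKKK}. When welfare is the number of allocated items, it is
\[
\PoF:=\frac{\text{largest size of a feasible allocation}}{\text{largest size of a feasible fair allocation}}.
\]

Castera et al.\ \cite{CGLMMP} studied this ratio for the selection of one independent set. They showed that the price of their notion of opportunity fairness can be as large as the number of groups minus one. They then considered a \emph{semi-random} model, with an adversarial matroid and randomly assigned groups. There the price tends to $1$ if no group is too large, and the price of proportional fairness always tends to $1$. Their analysis concerns fractional allocations and unweighted agents, and they identify these as its two limitations. Their results raise a general question:
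\begin{center}
\emph{If attributes are unrelated to the matroid, which fairness requirements come at no cost?}
\end{center}

The question is hardest for exact, integral requirements that involve several bundles. Two of them are the subject of open problems. The first, which goes back to Biswas and Barman \cite{BB}, asks whether recipients with additive valuations have a complete feasible EF1 allocation whenever they have a complete feasible one. For general matroids this is known for identical valuations, and hence for two recipients \cite{BLRT}. It is open for three recipients, and for four it is open even on laminar matroids \cite{CS}. The second is a conjecture of Akrami, Liu, Raj and V\'egh \cite{ALRV}: a union of $k$ disjoint bases can be split into $k$ bases that share each of $C$ given disjoint sets evenly, up to an error depending only on $C$. It is open for $C\ge3$.

\medskip\noindent\textbf{Contributions.}
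We show that, in the semi-random model, a fairness requirement is free as soon as it is not extremely rare \emph{in the absence of the matroid}. Throughout, $k\ge2$ is fixed and all bounds are uniform over matroids and attributes.
\begin{enumerate}[leftmargin=*]
\item \emph{Concentrated lotteries:} Every matroid covered by $k$ independent sets has a lottery over complete feasible allocations that divides any given set evenly up to $\widetilde O(\sqrt m)$, with exponential tails (Theorem~\ref{thm:lottery}).
\item \emph{Transference:} A property of density $\mu$ among balanced partitions is met by a complete feasible allocation, except with probability $\widetilde O(\log(m/\mu)/\sqrt m)$ (Theorem~\ref{thm:main}). The resulting range of densities is optimal up to logarithmic factors in the exponent (Proposition~\ref{prop:sharp}).
\item \emph{Envy-freeness up to one good:} For every matroid and all additive valuations, the price of EF1 equals $1$ with probability $1-\widetilde O(\OPT^{-1/2})$, where $\OPT$ is the largest size of a feasible allocation (Theorem~\ref{thm:ef1}).
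\item \emph{Groups and individual weights:} With high probability, the conjecture of \cite{ALRV} holds with no error beyond rounding, even for $m^{1/2-o(1)}$ groups. With individual weights and overlapping groups, it holds with an error independent of $m$ (Corollary~\ref{cor:groups}).
\end{enumerate}

The valuations themselves are never randomized. They may be identical, nearly identical, or spread over arbitrarily many scales, so the results cover profiles for which EF1 leaves no slack. Appendix~\ref{app:related} discusses further related work.

\section{Model}

\subsection{Matroids and Feasible Allocations}

Let $M=(E,\mathcal I)$ be a matroid with $|E|=m$. A \textbf{feasible allocation} is a tuple $B=(B_1,\dots,B_k)$ of disjoint independent sets. Its size is $\sum_a|B_a|$, and it is \textbf{complete} if its size is $m$. We write $\OPT$ for the largest size, and call $M$ \textbf{$k$-coverable} if $\OPT=m$. If $E$ is a union of $k$ disjoint bases, the complete feasible allocations are exactly its partitions into bases.

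Let $m_1\ge\dots\ge m_k$ be the integers that sum to $m$ and differ by at most one. For an $m$-element set $G$, let $\Sigma(G)$ be the set of \textbf{balanced partitions}, that is, ordered partitions of $G$ with part sizes $m_1,\dots,m_k$. If two bundles differ in size by at least two, the augmentation axiom lets us move an element from the larger to the smaller. Hence a $k$-coverable matroid has a feasible allocation in $\Sigma(E)$.

Logarithms are natural unless a base is shown. The positive constants $c,K,K_0,K_1$, and those implicit in $O(\cdot)$, depend only on $k$. The values of $c$ and $K$ may change from line to line.

\subsection{Fairness Properties and the Semi-Random Model}

Let $G$ be a set of $m$ items with arbitrary attributes, such as values, weights and group labels.

\begin{definition}
A \textbf{property} is a nonempty set $F\subseteq\Sigma(G)$. Its \textbf{density} is $\mu=|F|/|\Sigma(G)|$.
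\end{definition}

\begin{definition}
In the \textbf{semi-random model}, an adversary chooses $M$, the items and their attributes. A uniformly random bijection $\pi:E\to G$ is then drawn. The planner observes $\pi$ and chooses a feasible allocation $B$, which yields the bundles $\pi B=(\pi(B_1),\dots,\pi(B_k))$.
\end{definition}

Our principal example is the following. Each recipient $i\in[k]$ has an additive valuation $v_i:G\to\mathbb R_{\ge0}$. Bundles $(A_1,\dots,A_k)$ are \textbf{EF1} if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$.

\subsection{Comparison with Other Random Models}

Suppose that the elements of $E$ draw their attributes independently from a common distribution, as in the random coloring of \cite{CGLMMP}. Conditioning on the multiset of attributes gives our model, so our bounds apply whatever the distribution is. They also apply to fixed attributes and a random matroid on $G$ whose law is invariant under relabeling, by conditioning on its isomorphism class.

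A property does not depend on $\pi$. Opportunity fairness is not of this form, because the entitlement of a group is its rank. Our results are therefore compatible with the semi-random instances of \cite{CGLMMP} whose price exceeds $1$.

\section{Exchange Structure and Concentrated Lotteries}\label{sec:structure}

Feasible allocations can be exponentially rare in $\Sigma(E)$. This section shows that they are nevertheless well spread. It is the only part of the argument that uses the matroid axioms.

An \textbf{exchange} between disjoint bases $R,S$ is a pair of nonempty sets $U\subseteq R$, $V\subseteq S$ such that $(R\setminus U)\cup V$ and $(S\setminus V)\cup U$ are bases. An exchange has a second-order effect of order $|U|^2$ on a smooth potential. The next lemma finds an exchange whose first-order gain pays for this.

\begin{lemma}\label{lem:exchange}
There is a function $1\le\kappa(r)=O(\log^3(2r))$ with the following property. Let $R,S$ be disjoint bases of a matroid of rank $r$, and let $w:R\cup S\to[-1,1]$ satisfy $D:=w(R)-w(S)\ge1$. Then some exchange $(U,V)$ satisfies
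\[
w(U)-w(V)\ \ge\ \frac{D}{\kappa(r)\,r}\,|U|^2 .
\]
\end{lemma}

\begin{proof}[Proof sketch]
We keep the elements of $R$ above a threshold and those of $S$ below it. The cycles of the resulting exchange graph cannot be destroyed by deleting few vertices. We give each remaining element of $R$ a length inverse to its distance from the threshold. A theorem of Seymour \cite{Seymour} yields a short cycle, and Cauchy--Schwarz turns shortness into quadratic gain. The full proof is in Appendix~\ref{app:exchange}.
\end{proof}

\begin{theorem}\label{thm:lottery}
Let $M$ be $k$-coverable, with $m\ge2$, and put $H=K_0\sqrt{m\log^3m}$ for a sufficiently large $K_0$. There is a random feasible allocation $B\in\Sigma(E)$ such that, for every $A\subseteq E$,
\[
\E\exp\Bigl(\frac1H\max_{a\in[k]}\Bigl|\,|B_a\cap A|-\frac{|A|}k\Bigr|\Bigr)\le12k .
\]
\end{theorem}

The proof, in Appendix~\ref{app:lottery}, combines Lemma~\ref{lem:exchange} with the minimax theorem.

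\section{Bounding the Price of Fairness}

\subsection{The Transference Theorem}

For $B,B'\in\Sigma(E)$, define
\[
\rho(B,B'):=\max_{a,b\in[k]}\Bigl|\frac{|B_a\cap B'_b|}{m}-\frac1{k^2}\Bigr| .
\]
When $\rho$ is small, the events $\pi B\in F$ and $\pi B'\in F$ have almost no positive correlation, whatever the structure of $F$.

\begin{proposition}\label{prop:pair}
There is $K_1\ge1$ such that the following holds for all sufficiently large $m$. Let $F$ have density $\mu$, and suppose that $\Lambda:=\log(1/\mu)+k\log(m+1)\le\sqrt m$. For all $B,B'\in\Sigma(E)$, with $\rho=\rho(B,B')$,
\[
\Prob_\pi(\pi B\in F,\ \pi B'\in F)\le\mu^2\Bigl(1+K_1\bigl(\rho+m^{-1/2}\bigr)\Lambda\,e^{K_1\rho\Lambda}\Bigr).
\]
\end{proposition}

\begin{proof}[Proof sketch]
The pair $(\pi B,\pi B')$ is a product distribution conditioned on its intersection sizes. Simply dropping the conditioning would lose a polynomial factor. We instead express it by Fourier inversion and compare the integrands for $F$ and for $\Sigma(G)$, using a complex matrix scaling and hypercontractivity. The full proof is in Appendix~\ref{app:pair}.
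\end{proof}

We can now prove the main result.

\begin{theorem}[Transference]\label{thm:main}
Let $M$ be any $k$-coverable matroid on $m\ge2$ elements, and let $F$ be any property of density $\mu$. Then
\[
\Prob_\pi\bigl(\text{no complete feasible allocation $B$ has }\pi B\in F\bigr)\ \le\ K\,\frac{\log(m/\mu)\,\log^{3/2}m}{\sqrt m}.
\]
\end{theorem}

\begin{proof}
Take $H$ from Theorem~\ref{thm:lottery} and $\Lambda$ from Proposition~\ref{prop:pair}. It suffices to bound the probability by $O(\Lambda H/m)$. We may assume that $m$ is large and that $K_1\Lambda H/m\le1/2$, since otherwise this bound is trivial. In particular $H\ge\sqrt m$ and $\Lambda\le\sqrt m$.

Let $B,B'$ be independent samples from the lottery of Theorem~\ref{thm:lottery}, and put $\xi=m\rho(B,B')/H$. We have
\[
m\rho(B,B')\le1+\max_{a,b}\bigl|\,|B_a\cap B'_b|-|B'_b|/k\bigr|.
\]
Conditioning on $B'$ and applying Theorem~\ref{thm:lottery} to each $A=B'_b$ gives $\E e^{\xi}\le12ek^2$.

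Let $Z(\pi)=\Prob_B(\pi B\in F)$. For fixed $B$ the partition $\pi B$ is uniform in $\Sigma(G)$, so $\E Z=\mu$. By Proposition~\ref{prop:pair},
\[
\frac{\operatorname{Var}Z}{\mu^2}\le K_1\frac{\Lambda H}{m}\,\E\bigl[(\xi+1)e^{\xi/2}\bigr]=O\Bigl(\frac{\Lambda H}m\Bigr).
\]
Chebyshev's inequality gives the same bound for $\Prob(Z=0)$. Whenever $Z(\pi)>0$, some allocation in the support of the lottery has $\pi B\in F$.
\end{proof}

The failure probability tends to $0$ when $\mu\ge\exp(-\sqrt m/\log^2m)$. This range cannot be extended to any $\mu=\exp(-\omega(\sqrt m))$.

\begin{proposition}\label{prop:sharp}
Let $m=kr$ and $1\le s\le r/2$. There are a $k$-coverable partition matroid and a property of density at least $(2k)^{-s}$ that some complete feasible allocation meets with probability at most $\exp(-s(s-1)/(2m))$.
\end{proposition}

\begin{proof}
Take $r$ classes of size $k$, each of capacity one. Let $F$ require $s$ specified items to lie in the first bundle. Its density is $\prod_{j=0}^{s-1}\frac{r-j}{m-j}\ge(2k)^{-s}$. It can be met only if these items fall in distinct classes, which has probability $\prod_{j=0}^{s-1}\frac{m-kj}{m-j}\le\prod_{j=0}^{s-1}e^{-j/m}$.
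\end{proof}

\subsection{The Price of Envy-Freeness up to One Good}

Theorem~\ref{thm:main} reduces the existence of fair feasible allocations to a counting problem with no matroid in it. For EF1 we solve that problem as follows.

\begin{proposition}\label{prop:count}
For all additive valuations $v_1,\dots,v_k$ and all sufficiently large $m$ (depending only on $k$), the balanced partitions whose parts can be assigned to the recipients in an EF1 way have density at least $\exp(-K\log^{k+1}m)$.
\end{proposition}

\begin{proof}[Proof sketch]
We set aside a core of $O(\log^km)$ items that contains everyone's best items. A quasi-polynomial fraction of the partitions of the other items are almost equal for all recipients at once. Each of them can be added to an EF1 allocation of the core as if its parts were single goods. The full proof is in Appendix~\ref{app:count}.
\end{proof}

\begin{theorem}\label{thm:ef1}
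For every matroid with $\OPT\ge2$ and all additive valuations $v_1,\dots,v_k$, the price of EF1 in the semi-random model satisfies
\[
\Prob_\pi(\PoF=1)\ \ge\ 1-K\,\frac{\log^{k+3}\OPT}{\sqrt{\OPT}} .
\]
In particular, every $k$-coverable matroid has a complete feasible EF1 allocation with probability $1-\widetilde O(m^{-1/2})$.
\end{theorem}

\begin{proof}
We may assume that $\OPT$ is large. Before drawing $\pi$, fix the union $E_0$ of a feasible allocation of size $\OPT$. Conditional on $\pi(E_0)$, the restriction of $\pi$ to $E_0$ is a uniform bijection. Apply Theorem~\ref{thm:main} to the restriction of $M$ to $E_0$ and to the property of Proposition~\ref{prop:count} on $\pi(E_0)$. Permuting the bundles preserves feasibility.
\end{proof}

\subsection{Group Representation and Individual Weights}

Now think of the items as agents, and of the bundles as $k$ rounds in which everyone is served once. We want every round to be representative.

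\begin{corollary}\label{cor:groups}
Let $M$ be $k$-coverable, with $m\ge2$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $G_1,\dots,G_C$ partition $G$. With probability $1-O(C\log^{5/2}m/\sqrt m)$, some complete feasible allocation satisfies
\[
\lfloor|G_j|/k\rfloor\le|\pi(B_a)\cap G_j|\le\lceil|G_j|/k\rceil\qquad\text{for all }a\in[k],\ j\in[C].
\]
\item Let $w_1,\dots,w_d:G\to[0,1]$. With probability $1-O(d\log^{7/2}m/\sqrt m)$, some complete feasible allocation satisfies
\[
|w_i(\pi(B_a))-w_i(G)/k|\le2dk+1\qquad\text{for all }a\in[k],\ i\in[d].
\]
\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:groups}. Part (ii) covers overlapping groups with individual weights, by taking $w_i$ to vanish outside group $i$. In part (i) some failure probability is unavoidable: the graphic matroid of $K_4$, with its three perfect matchings as groups, has no such allocation for $k=2$ \cite{ALRV}.

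\section{Conclusions and Limitations}

When attributes are placed at random on a matroid, every requirement that is not extremely rare can be met exactly, by an integral allocation of maximum size. This gives positive semi-random answers to the EF1 question and to the simultaneous equitability conjecture, for all matroids.

There are three limitations. We do not settle either problem for a worst-case placement. The number $k$ of bundles is fixed, and the probability bounds are informative only in large markets. Finally, the proofs establish existence and do not give a polynomial-time algorithm.

\appendix

\section{Further Related Works}\label{app:related}

\textbf{EF1 under matroid constraints:} Complete feasible EF1 allocations exist for partition matroids \cite{BB}, for transversal matroids \cite{CS}, and for three recipients with binary valuations on base-orderable matroids \cite{DFS}. For three recipients on laminar matroids, existence was shown by Cookson and Shah \cite{CS} and, as they report, independently by Equbal. These results hold for every placement and restrict the matroid. Ours holds for every matroid and almost every placement.

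\medskip\noindent\textbf{Equitability:} Akrami et al.\ \cite{ALRV} balance one set exactly and two disjoint sets almost exactly. B\'erczi et al.\ \cite{BLRT} balance one weight function. The spanning argument in Claim~2 below is a variant of the exchange-graph analysis of \cite{ALRV}. Dependent rounding for matroid intersection \cite{CVZ} gives concentration but may leave elements out, which Theorem~\ref{thm:lottery} must not do.

\medskip\noindent\textbf{Random instances:} Envy-free allocations exist with high probability for independent random values \cite{DGKPS}, and also when each recipient's valuation is renamed independently \cite{BHPV}. In those models randomness makes the recipients' preferences differ. Our single bijection leaves the valuation profile unchanged up to the names of the items.

\medskip\noindent\textbf{Techniques:} Suksompong \cite{Suk} counted EF1 allocations for two recipients. The picking step in Appendix~\ref{app:count} is that of \cite{BB}, which uses the envy cycles of \cite{LMMS}. The halving argument in Lemma~\ref{lem:ball} follows the necklace splitting method of Alon and Graur \cite{AG}. Proposition~\ref{prop:pair} is in the spirit of the theorem of Frankl and R\"odl \cite{FR} on intersection patterns in dense families.

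\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:exchange}}\label{app:exchange}

A \emph{feedback set} of a digraph is a set of vertices that meets every directed cycle. We use the following consequence of Seymour's theorem \cite{Seymour}, whose actual factor is $O(\log n\log\log n)$.

\medskip\noindent\textbf{Seymour's theorem.} \emph{There is an absolute constant $c_0$ with the following property. Suppose that a digraph on at most $n$ vertices, $n\ge2$, has nonnegative vertex lengths of total $T$, and that every directed cycle has length at least $L>0$. Then it has a feedback set of size at most $c_0(\log^2n)\,T/L$.}

\medskip
Define a bipartite digraph on $R\cup S$ as follows. From each $x\in R$, draw arcs to the elements of $S$ in the unique circuit of $S\cup\{x\}$. From each $y\in S$, draw arcs to the elements of $R$ in the unique circuit of $R\cup\{y\}$. Every vertex is spanned by its out-neighbors.

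\medskip\noindent\textbf{Claim 1.} \emph{The vertex set of every directed cycle contains an exchange.}

Take a shortest directed cycle on a subset of these vertices, with vertex sets $U\subseteq R$ and $V\subseteq S$. It has no chords, and $|U|=|V|$. Let $y\in V$ have predecessor $x$. The circuit of $S\cup\{x\}$ meets $V$ only in $y$, so $y$ is spanned by $(S\setminus V)\cup\{x\}$. Thus $(S\setminus V)\cup U$ is a spanning set of size $r$, and hence a basis. The same argument applies to $(R\setminus U)\cup V$.

\medskip\noindent\textbf{Claim 2.} \emph{For $X\subseteq R$ and $Y\subseteq S$, every feedback set $Z$ of the subgraph induced by $X\cup(S\setminus Y)$ has $|Z|\ge|X|-|Y|$.}

Let $W=(R\setminus X)\cup Y\cup Z$. The vertices outside $W$ induce an acyclic graph. By induction from its sinks, all of them are spanned by $W$. Hence $W$ spans $R$, and $r\le|W|\le r-|X|+|Y|+|Z|$.

\medskip\noindent\textbf{Choice of a threshold.} Put $\gamma=D/(2r)\ge1/(2r)$. For $\theta\in[-1-\gamma,1]$, let
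\[
X_\theta=\{x\in R:w(x)\ge\theta+\gamma\},\quad Y_\theta=\{y\in S:w(y)>\theta\},\quad T_\theta=\sum_{x\in X_\theta}\frac1{w(x)-\theta}.
\]
Integrating over this interval gives
\[
\int\bigl(|X_\theta|-|Y_\theta|\bigr)\,d\theta=D-\gamma r=\frac D2,\qquad
\int T_\theta\,d\theta\le r\log\Bigl(1+\frac2\gamma\Bigr)\le r\log(1+4r).
\]
So there is a $\theta$ with $s:=|X_\theta|-|Y_\theta|>0$ and $T_\theta\le2sr\log(1+4r)/D$.

Consider the subgraph induced by $X_\theta\cup(S\setminus Y_\theta)$. Give each $x\in X_\theta$ length $1/(w(x)-\theta)$, and give the other vertices length zero. By Claim~2 the subgraph has a directed cycle. Let $L>0$ be the least length of one. Claim~2 and Seymour's theorem give $s\le c_0\log^2(2r)\,T_\theta/L$. Therefore
\[
L\le\frac{\kappa(r)\,r}D,\qquad\text{where }\kappa(r):=\max\{1,\,2c_0\log^2(2r)\log(1+4r)\}.
\]
By Claim~1, a cycle of length $L$ contains an exchange $(U,V)$. Every element of $V$ has weight at most $\theta$, and $|U|=|V|$. By Cauchy--Schwarz,
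\[
w(U)-w(V)\ge\sum_{x\in U}(w(x)-\theta)\ge\frac{|U|^2}{L}\ge\frac{D\,|U|^2}{\kappa(r)\,r}.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:lottery}}\label{app:lottery}

We may assume that $m$ is large, since bounded $m$ is handled by increasing $K_0$.

\medskip\noindent\textbf{1. Unions of $k$ disjoint bases.} Suppose that $M$ has rank $r$ and $m=kr$. Put $\kappa=\kappa(r)$ and $h=\sqrt{\kappa m}$, so that $h\ge k$. For a partition $B$ into bases and $A\subseteq E$, write
\[
z_a=\frac{|B_a\cap A|-|A|/k}{h},\qquad\text{so that }\sum_az_a=0.
\]
Fix any probability distribution on the sets $A$, and let $B$ minimize $\Phi=\E_A\sum_a\cosh z_a$. We claim that $\Phi\le2k$.

Suppose that $\Phi>2k$. Using $z\sinh z\ge2(\cosh z-1)$, we get
\[
\sum_{a<b}\E_A\bigl[(z_a-z_b)(\sinh z_a-\sinh z_b)\bigr]=k\,\E_A\sum_az_a\sinh z_a\ge2k(\Phi-k)>k\Phi .
\]
Choose a pair $a<b$ whose term is at least $2\Phi/k$, and define
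\[
w(e)=\Phi^{-1}\,\E_A\bigl[\one\{e\in A\}(\sinh z_a-\sinh z_b)\bigr]\in[-1,1].
\]
Then $w(B_a)-w(B_b)\ge2h/k\ge1$. Lemma~\ref{lem:exchange} gives an exchange $(U,V)$ between $B_a$ and $B_b$ with
\[
w(U)-w(V)\ge\frac{2h}{k\kappa r}|U|^2=\frac{2|U|^2}h .
\]
The left side is at most $2|U|$, so $|U|\le h$.

Performing the exchange decreases $z_a$ and increases $z_b$ by $(|U\cap A|-|V\cap A|)/h$. This number has absolute value at most $|U|/h\le1$. For $|u|\le1$, Taylor's theorem gives $\cosh(z+u)\le\cosh z+u\sinh z+\frac e2u^2\cosh z$. So $\Phi$ changes by at most
\[
-\frac\Phi h\bigl(w(U)-w(V)\bigr)+\frac e2\,\frac{|U|^2}{h^2}\,\Phi\le\Bigl(\frac e2-2\Bigr)\frac{|U|^2}{h^2}\,\Phi<0.
\]
This contradicts minimality and proves the claim.

By the minimax theorem, there is a random partition $B$ into bases with $\E_B\sum_a\cosh z_a\le2k$ for every $A$. Consequently $\E_B\exp(\max_a|z_a|)\le4k$.

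\medskip\noindent\textbf{2. The general case.} Put $r=\lceil m/k\rceil$. Add $kr-m<k$ new elements as coloops, and truncate to rank $r$. A balanced feasible allocation of $M$ extends to a partition of the new matroid into $k$ bases, so Step~1 applies with $h=\sqrt{\kappa(r)kr}$.

Draw a partition from Step~1 and delete the new elements. If some bundle now has size at most $r-2$, then another has size $r$, and we move an element from the latter to the former by augmentation. After fewer than $k$ moves and a reordering, we have a feasible allocation in $\Sigma(E)$. For each $A\subseteq E$, the largest deviation has grown by less than $k\le h$. The required expectation, with $h$ in place of $H$, is therefore at most $4ek<12k$. It remains to choose $K_0$ so that $H\ge h$. \qed

\subsection{Proof of Proposition~\ref{prop:pair}}\label{app:pair}

We use the following form of the General Hypercontractivity Theorem \cite[Chapter~10]{OD}. Let $q$ be a distribution on $[k]$ whose atoms are at least $\lambda$. Let $g=\sum_{J\subseteq[m]}g_J$ be the orthogonal (Efron--Stein) decomposition of a real function on $([k]^m,q^{\otimes m})$. Then
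\begin{equation}\label{eq:hyper}
\sum_J\eta^{|J|}\|g_J\|_2^2\le\|g\|_{1+\eta/\lambda}^2\qquad\text{for }0\le\eta<\lambda .
\end{equation}

Small constants $t_0,\rho_0>0$, depending only on $k$, are chosen below. If $\rho\ge\rho_0$, the probability is at most $\mu\le\mu^2e^{\rho\Lambda/\rho_0}$, and the result follows from $e^u\le1+ue^u$. From now on $\rho<\rho_0$.

\medskip\noindent\textbf{1. Fourier inversion.} Identify ordered partitions of $G$ with words in $[k]^m$, and write $\Sigma=\Sigma(G)$. For words $x,y$, let $N_{ab}(x,y)$ count the coordinates $u$ with $(x_u,y_u)=(a,b)$. Put
\[
N_{ab}=|B_a\cap B'_b|,\qquad\nu=N/m,\qquad q_a=m_a/m\ge1/(2k).
\]
Both marginals of $\nu$ equal $q$. Draw the pairs $(x_u,y_u)$ independently from $\nu$. Conditional on $N(x,y)=N$, the pair $(x,y)$ has the law of $(\pi B,\pi B')$.

Let $Q=q^{\otimes m}$, $f=\one_F/Q(F)$ and $f_0=\one_\Sigma/Q(\Sigma)$. There are at most $(m+1)^k$ vectors of letter counts, and that of $\Sigma$ is the most likely under $Q$. Also $Q(F)=\mu Q(\Sigma)$. Hence $f$ and $f_0$ have mean $1$ and are bounded by $e^\Lambda$. For $g\in\{f,f_0\}$, define
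\[
I_g=\E\bigl[g(x)g(y)\one\{N(x,y)=N\}\bigr].
\]
The probability to be bounded equals $\mu^2I_f/I_{f_0}$. Put $p=(k-1)^2$. For small $\rho_0$ all entries of $N$ are of order $m$, so Stirling's formula gives
\begin{equation}\label{eq:stirling}
I_{f_0}=\frac{\Prob(N(x,y)=N)}{Q(\Sigma)^2}\ge c\,m^{-(k^2-1)/2}\,m^{k-1}=c\,m^{-p/2}.
\end{equation}

Let $t$ range over the $k\times k$ matrices with entries in $[-\pi,\pi]$ whose last row and column are zero, and let $|t|$ be the Euclidean norm. For $x,y\in\Sigma$, the matrix $N(x,y)$ is determined by its upper left $(k-1)\times(k-1)$ block. Fourier inversion in these $p$ coordinates gives
\begin{equation}\label{eq:fourier}
|I_f-I_{f_0}|\le\int|\psi_f(t)-\psi_{f_0}(t)|\,dt,\qquad
\psi_g(t):=\sum_{x,y}g(x)g(y)\prod_{u=1}^m\nu_t(x_u,y_u),
\end{equation}
where $\nu_t(a,b)=\nu_{ab}e^{\mathrm it_{ab}}$.

\medskip\noindent\textbf{2. Scaling near $t=0$.} Every complex matrix $W$ close to the all-ones matrix has a locally unique representation
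\begin{equation}\label{eq:scale}
W_{ab}=e^{\zeta+\alpha_a+\beta_b}\,(1+\Delta_{ab}),
\end{equation}
in which $\alpha$, $\beta$, and every row and column of $\Delta$ have $q$-mean zero. Indeed, the derivative of the right side at zero is $(\zeta,\alpha,\beta,\Delta)\mapsto(\zeta+\alpha_a+\beta_b+\Delta_{ab})_{a,b}$, which is a linear isomorphism. By the implicit function theorem, the representation exists and is smooth in $(W,q)$ on a fixed neighborhood of the all-ones matrix and the uniform distribution.

Apply this to $W_{ab}=\nu_t(a,b)/(q_aq_b)$, for $|t|\le t_0$. All four terms vanish when $W$ is the all-ones matrix, so
\[
\eta:=\max_{a,b}|\Delta_{ab}|\le K(\rho+|t|).
\]
We claim that, for sufficiently small $t_0$ and $\rho_0$,
\begin{equation}\label{eq:decay}
\operatorname{Re}\zeta\le-c|t|^2 .
\end{equation}
At $t=0$ the matrix $W$ already has the form $1+\Delta$, so $\zeta=0$. Replacing $t$ by $-t$ conjugates \eqref{eq:scale}, so $\operatorname{Re}\zeta$ is even in $t$. By continuity of the Hessian in $(t,\nu)$, it is enough to show that it is negative definite at $t=0$ when $\nu$ is uniform.

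In that case let $t^\circ$ be the orthogonal projection of $t$ on the matrices with zero row and column sums. Then $\Delta=\mathrm it^\circ+O(|t|^2)$. Take logarithms in \eqref{eq:scale} and average over $a,b$. Since $\alpha,\beta,\Delta$ have mean zero, we obtain
\[
\operatorname{Re}\zeta=-\frac{|t^\circ|^2}{2k^2}+O(|t|^3).
\]
If $t^\circ=0$, then $t_{ab}=t_{ak}+t_{kb}-t_{kk}=0$ for all $a,b$. So the quadratic form is negative definite, which proves \eqref{eq:decay}.

\medskip\noindent\textbf{3. Small frequencies.} For $x,y\in\Sigma$ we have $\sum_u\alpha_{x_u}=\sum_u\beta_{y_u}=0$. Since $g$ is supported on $\Sigma$,
\[
\psi_g(t)=e^{m\zeta}\sum_{x,y}Q(x)Q(y)\,g(x)g(y)\prod_u(1+\Delta_{x_uy_u}).
\]
The operator on complex $L^2(q)$ with kernel $1+\Delta$ fixes constants. It maps mean-zero functions to mean-zero functions, with norm at most $\eta$. Its tensor power therefore preserves each Efron--Stein subspace and has norm at most $\eta^{|J|}$ on the one indexed by $J$.

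Take $t_0,\rho_0$ small enough that $\eta<1/(2k)$. As $\E_Qg=1$ and $0\le g\le e^\Lambda$, inequality \eqref{eq:hyper} gives
\[
|e^{-m\zeta}\psi_g(t)-1|\le\sum_{J\ne\emptyset}\eta^{|J|}\|g_J\|_2^2\le\|g\|_{1+2k\eta}^2-1\le e^{4k\eta\Lambda}-1 .
\]
The factor $e^{m\zeta}$ is the same for $f$ and $f_0$. By \eqref{eq:decay} and $e^u-1\le ue^u$,
\[
|\psi_f(t)-\psi_{f_0}(t)|\le K(\rho+|t|)\Lambda\,e^{K(\rho+|t|)\Lambda-cm|t|^2}.
\]
Substituting $t=s/\sqrt m$ and using $\Lambda\le\sqrt m$, we get
\begin{equation}\label{eq:small}
\int_{|t|\le t_0}|\psi_f-\psi_{f_0}|\,dt\le K\,m^{-p/2}\bigl(\rho+m^{-1/2}\bigr)\Lambda\,e^{K\rho\Lambda}.
\end{equation}

\medskip\noindent\textbf{4. Large frequencies.} Let $T_t$ be the matrix with entries $\nu_t(a,b)/\sqrt{q_aq_b}$. Then
\[
|\psi_g(t)|\le\|T_t\|_{\mathrm{op}}^m\,\E_Qg^2\le\|T_t\|_{\mathrm{op}}^m\,e^\Lambda.
\]
For uniform $\nu$, the entries of $T_t$ are $e^{\mathrm it_{ab}}/k$, so its Frobenius norm is $1$. Its operator norm is then less than $1$ unless it has rank one. Its last row and column are constant, so rank one forces $t=0$. By compactness, after decreasing $\rho_0$ once more, $\|T_t\|_{\mathrm{op}}\le e^{-c}$ whenever $|t|\ge t_0$ and $\rho<\rho_0$. These frequencies contribute at most $Ke^{\sqrt m-cm}=O(m^{-(p+1)/2})$ to \eqref{eq:fourier}.

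Adding this to \eqref{eq:small} and dividing by \eqref{eq:stirling} gives the required bound on $I_f/I_{f_0}$. \qed

\subsection{A Technical Lemma}

\begin{lemma}\label{lem:ball}
Let $Y$ be a union of $n\ge1$ disjoint $k$-tuples. Let $w_1,\dots,w_d:Y\to\mathbb R$ each vary by at most $1$ within every tuple. Distribute each tuple among $Y_1,\dots,Y_k$ by an independent uniform bijection. With probability at least $(nk)^{-1-dk\lceil\log_2n\rceil}$,
\[
|w_i(Y_a)-w_i(Y)/k|\le2dk\qquad\text{for all }i\in[d],\ a\in[k].
\]
\end{lemma}

\begin{proof}
Fix an outcome. Let $u_{l,s}\in\mathbb R^{dk}$ be the contribution of tuple $l$ to the vector of deviations after its assignment is shifted cyclically by $s\in\mathbb Z_k$. Then $\sum_su_{l,s}=0$ and $\|u_{l,s}\|_\infty\le1$.

We maintain a partition of $[n]$ into intervals $J$, each with a probability vector $p_J$ on $\mathbb Z_k$, such that
\[
\sum_J\sum_sp_J(s)\sum_{l\in J}u_{l,s}=0 .
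\]
Call $J$ fractional if $p_J$ is not a point mass. Start with one interval and the uniform vector. In each round, halve every fractional interval that has more than one point, and let both halves inherit its vector. Then keep the non-fractional vectors fixed and move the others to a vertex of the polytope defined by the $dk$ equations. If $j$ vectors are free, a vertex has at most $j+dk$ positive coordinates. So at most $dk$ intervals remain fractional.

After $\lceil\log_2n\rceil$ rounds, all fractional intervals are single points. Rounding them arbitrarily creates an error of at most $2dk$. We have found shifts that turn the given outcome into a successful one and are constant on each of at most $1+dk\lceil\log_2n\rceil$ intervals. There are at most $(nk)^{1+dk\lceil\log_2n\rceil}$ such shift patterns, and each acts bijectively on the outcomes. The bound follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}\label{app:count}

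\textbf{1. The core.} For each recipient $i$, fix $k$ items that she values most, and let $\tau_i$ be the least of their values. Let $T$ be the union of these sets, so $|T|\le k^2$. For $g\notin T$ we have $v_i(g)\le\tau_i$. Put $v'_i(g)=v_i(g)$ if $v_i(g)>\tau_i/m^3$, and $v'_i(g)=0$ otherwise.

Let $\delta=1/(16k^2)$. The \emph{type} of $g\notin T$ records, for each $i$, either that $v'_i(g)=0$ or the integer $\lfloor\log_{1+\delta}(\tau_i/v'_i(g))\rfloor$. There are $O(\log^km)$ types.

Add $k\lceil m/k\rceil-m$ dummy items of value zero. The core $X$ consists of $T$, the dummies, and fewer than $k$ items of each type, chosen so that the number of remaining items of each type is divisible by $k$. Let $Y$ be the set of remaining items. Then $k$ divides $|X|$, and $|Y|\ge m-O(\log^km)>0$.

\medskip\noindent\textbf{2. Many even partitions of $Y$.} Put $\sigma_i=\max_{g\in Y}v'_i(g)$. Call an ordered partition $(Y_1,\dots,Y_k)$ of $Y$ \emph{even} if it divides every type equally and
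\[
|v'_i(Y_a)-v'_i(Y_b)|\le\sigma_i/4\qquad\text{for all }i,a,b.
\]
A type with $n$ items has at least $k^n/(m+1)^k$ equal divisions, since the central multinomial coefficient is the largest. Hence at least $k^{|Y|}\exp(-O(\log^{k+1}m))$ partitions divide every type equally.

A uniform such partition can be generated by cutting each type into $k$-tuples at random and then distributing the tuples as in Lemma~\ref{lem:ball}. Within a type, $v'_i$ varies by at most $\delta\sigma_i$. Apply the lemma with $d=k$ and $w_i=v'_i/(\delta\sigma_i)$, taking $w_i=0$ if $\sigma_i=0$. With probability $\exp(-O(\log^2m))$, all the differences are at most $4k^2\delta\sigma_i=\sigma_i/4$. So there are at least $k^m\exp(-O(\log^{k+1}m))$ even partitions.

Every even partition satisfies, for all $i,a,b$,
\begin{equation}\label{eq:even}
v_i(Y_a)-v_i(Y_b)\le\frac{\sigma_i}4+\frac{\tau_i}{m^2}\qquad\text{and}\qquad\max_{g\in Y_a}v_i(g)\ge\frac{\sigma_i}2 .
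\end{equation}
The second inequality holds because $Y_a$ contains an item of the same type as one that attains $\sigma_i$.

\medskip\noindent\textbf{3. Each even partition extends to an EF1 allocation.} We use the following \emph{picking step} \cite{BB}. We are given EF1 bundles and $k$ new disjoint parcels. First rotate the bundles along envy cycles until none is left. This preserves EF1, because the set of bundles is unchanged and nobody's value decreases. Next order the recipients so that $i$ precedes $j$ whenever $i$ envies $j$, and let each in turn take her favorite remaining parcel. There are two cases for a pair $i,j$.
\begin{itemize}[leftmargin=*]
\item If $i$ precedes $j$, her envy for $j$ does not increase, so she remains EF1 towards $j$.
\item If $i$ follows $j$, she did not envy $j$. Her envy is now at most her value for $j$'s parcel minus her value for her own.
\end{itemize}
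In particular, the step preserves EF1 when the parcels are single items.

Cut $X$ into $k$-tuples, with all dummies in one tuple. Starting from empty bundles, apply the step to each tuple. This gives an EF1 allocation of $X$ with equal bundle sizes and at most one dummy per bundle. Each recipient $i$ has value at least $\tau_i$ in it: either she holds one of her $k$ best items, or another bundle holds two of them and EF1 applies.

Apply the step once more, with the parts of an even partition as parcels, and call the result $(A_1,\dots,A_k)$. Suppose that $i$ follows $j$, and let $\beta=\max_{g\in A_j}v_i(g)$. By \eqref{eq:even}, we have $\beta\ge\sigma_i/2$, and the envy of $i$ for $j$ is at most $\sigma_i/4+\tau_i/m^2$. If $\beta\ge2\tau_i/m^2$, this is at most $\beta$. Otherwise
\[
v_i(A_j)\le m\beta\le2\tau_i/m\le\tau_i\le v_i(A_i).
\]
Thus the allocation is EF1.

Deleting the dummies changes no values, so it preserves EF1. After reordering, the bundles form a partition in $\Sigma(G)$ with the required property. Each such partition arises from at most $k!$ even partitions of $Y$. Since $|\Sigma(G)|\le k^m$, the density is at least $\exp(-O(\log^{k+1}m))$. \qed

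\subsection{Proof of Corollary~\ref{cor:groups}}\label{app:groups}

We may assume that $m$ is large. By Theorem~\ref{thm:main}, it suffices to bound the two densities.

(i) Deal the items cyclically to the bundles $1,\dots,k$, one group after another. This gives a partition in $\Sigma(G)$ that satisfies all the quotas. The number of partitions with the same counts is a product of $C$ central multinomial coefficients, so it is at least $k^m/(m+1)^{kC}$. Hence $\log(1/\mu)\le kC\log(m+1)$.

(ii) Let $j<k$ be the remainder of $m$ modulo $k$, and fix $j$ items. In a uniform balanced partition they lie in bundles $1,\dots,j$, respectively, with probability at least $k^{-k}$. They then contribute at most $1$ to each deviation. Conditional on this event, the other items form a uniform partition into equal parts. It can be generated by cutting them into random $k$-tuples and distributing these as in Lemma~\ref{lem:ball}. Hence $\log(1/\mu)=O(d\log^2m)$. \qed

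\end{document}
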